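# Short proofs of four deterministic results on turbulence in the Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

The thesis [J] of O. Jarrín studies, on $\mathbb R^3$, the equations

$$\partial_t v-\nu\Delta v+\operatorname{div}(v\otimes v)+\nabla p+\alpha v=f,\qquad \operatorname{div}v=0,\tag{1}$$

and their stationary form

$$-\nu\Delta U+\operatorname{div}(U\otimes U)+\nabla P+\alpha U=f,\qquad \operatorname{div}U=0.\tag{2}$$

Here $\nu>0$, $\alpha\ge0$, and the force $f$ is divergence free and independent of time.

The four chapters of [J] are independent, so we take its main theorem to consist of their principal results for data of arbitrary size:

- the bound on the energy dissipation (Theorem 1.3.1);
- the spatial decay (Theorem 2.3.3);
- the frequency decay (Theorem 3.2.3);
- the Liouville theorems (Theorems 4.2.1–4.2.3).

We prove all of these without using any lemma of [J]. The existence theorems and the results for small forces are not discussed.

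The simplification lies mainly in the three stationary results. They no longer require the evolution problem, partial regularity theory, pressure estimates or the Bogovskii operator. For the dissipation bound we keep the classical argument, shorten it, and make its hypothesis precise.

Section 1 sets the framework and reviews earlier proofs. Sections 2–5 treat the four results in turn, and Section 6 proves the technical lemmas.

## 1. Introduction

### 1.1 The framework

A weak solution of (2) is a field $U\in L^2_{loc}$ that satisfies (2) in $\mathcal D'$ for some $P\in\mathcal D'$. We write $B_R=B(0,R)$ and $\|g\|_{\dot H^s}=\||\xi|^s\hat g\|_2$. The space $L^r_{uloc}$ has the norm $\sup_x\|g\|_{L^r(B(x,1))}$.

Besides the inequalities of Sobolev, Young, Hausdorff–Young and Bernstein, we use two classical facts:

- the Hardy–Littlewood maximal operator is of weak type $(1,1)$ and is bounded on $L^r$ for $r>1$;
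- if $\Delta^2g\in H^{k-4}_{loc}$, then $g\in H^k_{loc}$.

The following observation will give both decay and regularity.

**Lemma 1.1 (Comparison).** *Let $X$ be $L^r$ or $L^r_{uloc}$. Let $T$ be an order-preserving sublinear operator on nonnegative functions, and let $w\ge0$. Suppose that $Tw\le w/2$ and that $\|Th\|_X\le\frac12\|h\|_X$ for all $h\geq 0$. If $0\le g\in X$ and $g\le w+Tg$, then $g\le2w$.*

**Proof.** Put $h=(g-2w)_+\in X$. Since $g\le2w+h$, we have $g\le w+2Tw+Th\le2w+Th$. Hence $h\le Th$, so $\|h\|_X\le\frac12\|h\|_X$ and $h=0$. ∎

### 1.2 Known results

**A) Energy dissipation.** Testing the equation against the force is the method of C. Doering and C. Foias [DF], which [J] follows through lecture notes of P. Constantin. The proof in [J] also uses a uniform-in-time energy bound, obtained from approximate solutions. We do not need that bound. That the energy inequality alone makes the mean energy finite is noted in [CJ].

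**B) Spatial decay.** In [J], the Caffarelli–Kohn–Nirenberg criterion gives the rate $|x|^{-1}$, which is then improved to $|x|^{-2}$ and to $|x|^{-4}$. We obtain the final rate in one step. The underlying principle, that a solution of a superlinear convolution equation decays like the kernel, is that of J. Bona and Y. Li [BL].

**C) Frequency decay.** The proofs in [J] and [CJL1], and the recent extension [ACJ], regard $U$ as a solution of the Cauchy problem. They construct a Gevrey solution by a fixed point and identify it with $U$ by uniqueness. We keep the exponential weight of C. Foias and R. Temam [FT] and apply it directly to (2). Truncating the weight and separating low from high frequencies are standard devices.

**D) Liouville theorems.** The case $L^{9/2}$ is due to G. Galdi [G], whose proof is already short once smoothness and the pressure estimate are granted. For the other cases, [J] and [CJL2] use the Bogovskii operator, an iteration on radii, refined Sobolev inequalities and, in Morrey spaces, the theory of mild solutions.

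The use of a vector potential comes from G. Seregin [S1, S2]. More general criteria for smooth solutions are proved in [SW, T, BY], again with the Bogovskii operator. We cut off the potential rather than the velocity, as in the classical Leray–Hopf construction, and we write the nonlinearity as $\omega\times U$. Our regularity lemma uses L. Hedberg's pointwise estimate of a Riesz potential [H].

## 2. The energy dissipation law

Let $0\ne f\in L^2$ have its spectrum in $\{\rho_1\le\ell_0|\xi|\le\rho_2\}$, where $0<\rho_1<\rho_2$. Let $\Pi$ be the Fourier projection on this annulus, and let $\alpha=\nu/L^2$ with $L\ge\ell_0$.

Let $v$ be a Leray solution of (1). This means a weak solution in $C_w([0,\infty);L^2)\cap L^2_{loc}([0,\infty);\dot H^1)$ such that, for all $T>0$,

$$\|v(T)\|_2^2+2\int_0^T\big(\nu\|\nabla v\|_2^2+\alpha\|v\|_2^2\big)\,dt\le\|v(0)\|_2^2+2\int_0^Ty\,dt,\qquad y(t)=\int v\cdot f\,dx.\tag{3}$$

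With $\langle h\rangle=\limsup_{T\to\infty}\frac1T\int_0^Th\,dt$, set

$$u^2=\langle\|v\|_2^2\rangle,\quad u_{\ell_0}^2=\langle\|\Pi v\|_2^2\rangle,\quad e=\nu\langle\|\nabla v\|_2^2\rangle,\quad \mathcal Re=\frac{u\ell_0}\nu,\quad \Lambda=\frac{\|f\|_2}{\|f\|_\infty}.$$

**Theorem 2.1.** *These averages are finite, and for a constant $c=c(\rho_2)$,*

$$\rho_1^2\,\frac{\nu u_{\ell_0}^2}{\ell_0^2}\le e\le c\,\frac{u_{\ell_0}u^2}{\ell_0\Lambda}+c\,\frac{\nu u_{\ell_0}^2}{\ell_0^2}.\tag{4}$$

*In particular, if $\mathcal Re\ge\Lambda$, then*

$$e\le2c\,\frac{u_{\ell_0}u^2}{\ell_0}\,\frac{\|f\|_\infty}{\|f\|_2}.\tag{5}$$

**Proof.** The lower bound follows from Plancherel's identity. Inserting $2y\le\alpha\|v\|_2^2+\alpha^{-1}\|f\|_2^2$ in (3) gives $u\le\|f\|_2/\alpha$ and $y(T)=O(\sqrt T)$. Since $y\le\|\Pi v\|_2\|f\|_2$, (3) also gives $e\le u_{\ell_0}\|f\|_2$.

Testing (1) against $f$ gives

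$$\|f\|_2^2=y'-\int v\otimes v:\nabla f+\int\Pi v\cdot(\alpha-\nu\Delta)f.$$

The time average of $y'$ tends to zero. Bernstein's inequality and $\alpha\le\nu/\ell_0^2$ therefore yield

$$\|f\|_2^2\le c\,\ell_0^{-1}\|f\|_\infty u^2+c\,\nu\ell_0^{-2}u_{\ell_0}\|f\|_2.\tag{6}$$

Multiplying by $u_{\ell_0}/\|f\|_2$ proves (4). Then (5) follows from $u_{\ell_0}\le u$. ∎

**Remark 2.1.** In [J], (5) is stated under the informal condition $\mathcal Re\gg L$, which serves to neglect $1/\mathcal Re$ against $1/\Lambda$. If $u_{\ell_0}=0$, then $e=0$. Otherwise (4) shows that, up to constants, (5) holds *if and only if* $\mathcal Re\gtrsim\Lambda u_{\ell_0}/u$. Thus (4) covers every situation in which (5) is true.

The threshold cannot depend on $L$ alone. Take $\nu=\ell_0=L=1$ and $\|f\|_\infty$ small. Then $u\le\|f\|_2$ and (6) give $\mathcal Re=u\approx u_{\ell_0}\approx\|f\|_2$, so $\mathcal Re/\Lambda\approx\|f\|_\infty$. A sum of many distant translates of a small Schwartz force makes $\mathcal Re$ arbitrarily large and $\mathcal Re/\Lambda$ arbitrarily small.

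## 3. Localization in the space variable

Set $w(x)=(1+|x|)^{-4}$ and $k(x)=|x|^{-2}(1+|x|)^{-2}$.

**Theorem 3.1.** *Let $\alpha>0$ and $|f|\le Cw$. Every solution $U\in H^1$ of (2) satisfies $|U|\le C'w$, where $C'=C'(U,f,\nu,\alpha)$.*

The force considered in [J] belongs to the Schwartz class, so it satisfies the hypothesis. We need one lemma, proved in Section 6 by writing down the kernel.

**Lemma 3.1.** *Under these assumptions:*

1. *$U=G*f-K*(U\otimes U)$, with kernels satisfying $|G|+|K|\le Ck$.*
2. *For $r=1$ and $r=6/5$, we have $k\in L^r$ and $\|k(x-\cdot)w\|_r\le Cw(x)$.*

**Proof of Theorem 3.1.** Write $|U|=a+b$, where $a=|U|\,\mathbf 1_{\{|x|\le N,\ |U|\le N\}}$. Then $|U|^2=a^2+b|U|$ and $a^2\le C_Nw$. Since $U\in L^6$, we also have $\|b\|_6\to0$ as $N\to\infty$. Lemma 3.1 gives

$$|U|\le A_Nw+T|U|,\qquad Th=C\,k*(bh),$$

with $C$ independent of $N$. By the inequalities of Hölder and Young,

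$$Tw(x)\le C\|b\|_6\|k(x-\cdot)w\|_{6/5}\le C\|b\|_6\,w(x),$$

$$\|Th\|_6\le C\|k\|_{6/5}\|bh\|_3\le C\|b\|_6\|h\|_6.$$

For $N$ large, Lemma 1.1 applies in $L^6$ and gives $|U|\le2A_Nw$ almost everywhere. The integral equation then shows that $U$ is continuous, so the bound holds everywhere. ∎

## 4. Frequency decay

The Gevrey class $G^\beta_s$ consists of the $g\in\dot H^s$ for which $\|g\|_{G^\beta_s}=\||\xi|^se^{\beta|\xi|}\hat g\|_2$ is finite.

**Theorem 4.1.** *Let $\alpha=0$, $\beta_1>0$ and $f\in G^{\beta_1}_{-1}$. Let $U\in\dot H^1$ be any solution of (2), and put $A=2\|U\|_{\dot H^1}+\nu^{-1}\|f\|_{G^{\beta_1}_{-1}}$. Then*

$$\|U\|_{G^{\beta_2}_1}\le2A,\qquad\text{where }\ \beta_2=\min(\beta_1,\,c\nu^2/A^2)$$

*and $c>0$ is an absolute constant.*

Compared with [J], the radius $\beta_2$ is explicit, and $\beta_2=\beta_1$ when $A$ is small enough.

**Proof.** We may assume $A>0$. Take the curl of (2). Since $|\xi\times\hat U|=|\xi||\hat U|$, we obtain

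$$\nu|\xi|^2|\hat U|\le|\hat f|+C\,|\hat U|*(|\xi||\hat U|)\quad\text{a.e.}\tag{7}$$

Fix $R>0$ and put $\beta=\min(\beta_1,R^{-1}\ln2)$. For $N\ge0$ define

$$m_N(\xi)=e^{\beta\min(|\xi|,N)},\qquad \hat W=m_N|\hat U|,\qquad Y(N)=\|W\|_{\dot H^1}.$$

The function $Y$ is finite and continuous, and $Y(0)\le A/2$.

On $\{|\xi|\le R\}$ we have $m_N\le2$. On $\{|\xi|>R\}$ we use (7) and $m_N(\xi)\le m_N(\xi-\zeta)m_N(\zeta)$. With $|D|=\sqrt{-\Delta}$, this gives

$$Y\le A+\frac C\nu\,\big\||\xi|^{-1}\big\|_{L^6(|\xi|>R)}\,\big\|\mathcal F(W\,|D|W)\big\|_3.$$

The first norm equals $CR^{-1/2}$. By the inequalities of Hausdorff–Young and Sobolev, the second is at most $C\|W\|_6\||D|W\|_2\le CY^2$. Hence

$$Y\le A+\frac{C_0}{\nu\sqrt R}\,Y^2,$$

with $C_0$ absolute. Choose $\sqrt R=8C_0A/\nu$, so that $Y\le A+Y^2/(8A)$. This excludes the value $Y=2A$. By continuity, $Y(N)<2A$ for all $N$, and monotone convergence concludes the proof. ∎

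## 5. Liouville-type theorems

In this section $f=0$ and $\alpha=0$. Constants may depend on $U$ and $\nu$. We use the norms

$$\|U\|_{\dot M^{p,q}}=\sup_{x,\,r>0}r^{\frac3q-\frac3p}\|U\|_{L^p(B(x,r))},\qquad\|U\|_{\dot B^{-s}_{\infty,\infty}}=\sup_{t>0}t^{s/2}\|e^{t\Delta}U\|_\infty,$$

and $\overline M^{p,3}$ denotes the closure of $C_c^\infty$ in $\dot M^{p,3}$. We have $L^q\subset\dot M^{2,q}\subset\dot B^{-3/q}_{\infty,\infty}$. The second inclusion holds because the heat kernel is a superposition of averages over balls.

**Theorem 5.1.** *A weak solution $U\in L^2_{loc}$ of (2) vanishes in each of the following cases:*

1. *$U\in L^p$ with $3\le p\le\frac92$;*
2. *$U\in L^p\cap\dot B^{\frac3p-\frac32}_{\infty,\infty}$ with $\frac92<p<6$;*
3. *$U\in\dot M^{2,3}\cap\dot M^{2,q}$ with $3<q<\infty$;*
4. *$U\in\overline M^{p,3}$ with $2<p\le3$.*

All four cases follow from a single estimate. It rests on two lemmas, proved in Section 6.

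**Lemma 5.1.** *A weak solution that belongs to $\dot M^{2,q}$ with $3<q<\infty$, or to $\overline M^{p,3}$ with $2<p\le3$, is bounded and smooth.*

**Lemma 5.2.** *Let $U\in\dot B^{-s}_{\infty,\infty}$ be smooth and divergence free, with $0<s<1$. Then $U=\operatorname{curl}V$, where $V$ is smooth, $\operatorname{div}V=0$ and $|V(x)|\le C|x|^{1-s}$.*

**Proposition 5.1.** *Let $U\in\dot B^{-s}_{\infty,\infty}$, with $0<s<1$, be a smooth solution. Put $\omega=\operatorname{curl}U$ and $D_R=R^{-1}\|U\|_{L^2(B_{3R})}+R^{\frac12-s}$. For all $R>0$,*

$$\int_{B_R}|\omega|^2\le CD_R^2+C\min\Big\{R^{-2s}\|U\|^2_{L^2(B_{2R})},\ D_R\|U\|^2_{L^4(B_{2R})}\Big\}.\tag{8}$$

**Proof.** Let $V$ be given by Lemma 5.2, and let $\chi\in C_c^\infty(B_{3R})$ be a standard cut-off equal to $1$ on $B_{2R}$. The identity $\|\nabla(\chi V)\|_2^2=\|\operatorname{curl}(\chi V)\|_2^2+\|\operatorname{div}(\chi V)\|_2^2$ gives $\|\nabla V\|_{L^2(B_{2R})}\le CRD_R$. Consequently

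$$F=R^{-1}\big(|\nabla V|+R^{-s}\big)\mathbf 1_{B_{2R}}\quad\text{satisfies}\quad\|F\|_2\le CD_R.$$

Let $\varphi\in C_c^\infty(B_{2R})$ be a standard cut-off equal to $1$ on $B_R$. Put $\eta=\varphi^4$ and $Z=\nabla\eta\times V$. Then

$$|Z|\le C\varphi^2R^{-s},\qquad|\nabla\eta||U|+|\nabla Z|\le C\varphi^2F.$$

Write (2) as $\nu\operatorname{curl}\omega+\omega\times U+\nabla(P+|U|^2/2)=0$, and test it against

$$\operatorname{curl}(\eta V)=\eta U+Z.$$

The gradient term disappears, and $(\omega\times U)\cdot\eta U=0$. What remains is

$$\nu\int\eta|\omega|^2=-\nu\int\omega\cdot(\nabla\eta\times U+\operatorname{curl}Z)-J,\qquad J=\int(\omega\times U)\cdot Z.$$

With $E=\|\varphi^2\omega\|_2$, this gives $E^2\le CED_R+C|J|$.

We bound $J$ in two ways. By the Cauchy–Schwarz inequality,

$$|J|\le CE\,R^{-s}\|U\|_{L^2(B_{2R})}.$$

Since $\omega\times U=\operatorname{div}(U\otimes U)-\nabla|U|^2/2$, an integration by parts also gives

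$$|J|\le C\int|U|^2|\nabla Z|\le CD_R\|U\|_{L^4(B_{2R})}^2.$$

Absorbing $E$ by Young's inequality proves (8). ∎

**Proof of Theorem 5.1.** Lemma 5.1 applies in every case, because $L^3=\overline M^{3,3}$ and $L^p\subset\dot M^{2,p}$. So $U$ is bounded and smooth. Recall that if $U\in L^p$ and $1\le r<p<\infty$, then $\|U\|_{L^r(B_R)}=o(R^{3/r-3/p})$ as $R\to\infty$. This follows from Hölder's inequality and the density of $C_c^\infty$.

*Case 1.* Being bounded, $U$ lies in $L^{9/2}$, so we may take $s=2/3$. Then $D_R=O(R^{-1/6})$ and $\|U\|^2_{L^4(B_{2R})}=o(R^{1/6})$. The right side of (8) tends to zero.

*Cases 2, 3 and 4.* There is an $s\in(\frac12,1)$ such that

$$U\in\dot B^{-s}_{\infty,\infty}\qquad\text{and}\qquad\|U\|_{L^2(B_R)}=o(R^s).$$

In case 2, take $s=\frac32-\frac3p$. In cases 3 and 4 we have $U\in\dot M^{2,3}\cap L^\infty$. Thus $\|e^{t\Delta}U\|_\infty\le C\min(1,t^{-1/2})$ and $\|U\|_{L^2(B_R)}\le CR^{1/2}$, and $s=\frac34$ works. It follows that $D_R\to0$, and again the right side of (8) tends to zero.

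In all cases $\omega=0$, so $U$ is harmonic. Therefore $U=e^{t\Delta}U$, which tends to $0$ as $t\to\infty$. ∎

## 6. Proof of the technical lemmas

### Proof of Lemma 3.1

1. Put $\kappa=\sqrt{\alpha/\nu}$. The kernels of $(\alpha-\nu\Delta)^{-1}$ and $(\alpha-\nu\Delta)^{-1}(-\Delta)^{-1}$ are

$$G(x)=\frac{e^{-\kappa|x|}}{4\pi\nu|x|},\qquad H(x)=\frac{1-e^{-\kappa|x|}}{4\pi\alpha|x|}.$$

Applying the Leray projector $I+\nabla\operatorname{div}(-\Delta)^{-1}$ to (2) gives the stated formula, with

$$K_{ijl}=\delta_{ij}\partial_lG+\partial_i\partial_j\partial_lH.$$

Clearly $|G|+|\nabla G|\le Ck$. Since $H$ is an entire function of $|x|$, we have $|\nabla^nH|\le C|x|^{1-n}$ near $0$ for $n=1,2,3$. In particular these derivatives contain no Dirac mass. At infinity, $|\nabla^3H|\le C|x|^{-4}$. Hence $|K|\le Ck$.

2. Both $k$ and $w$ lie in $L^1\cap L^{6/5}$, and $w\le1$. This settles the case $|x|\le1$. Let $|x|>1$. For each $y$, either $|y|\ge|x|/2$ and $w(y)\le Cw(x)$, or $|x-y|\ge|x|/2$ and $k(x-y)\le Cw(x)$. Thus

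$$k(x-y)w(y)\le Cw(x)\big(k(x-y)+w(y)\big),$$

and we take the $L^r$ norm in $y$. ∎

### Proof of Lemma 5.1

Applying the curl twice to (2) gives

$$\nu\Delta^2U=-\operatorname{curl}\operatorname{curl}\operatorname{div}(U\otimes U).\tag{9}$$

Let $\Gamma=-\chi|x|/(8\pi)$, where $\chi\in C_c^\infty(B_1)$ equals $1$ near $0$. Then $\Delta^2\Gamma=\delta_0-\psi$ with $\psi\in C_c^\infty(B_1)$, and $|\nabla^3\Gamma|\le C|x|^{-2}\mathbf 1_{B_1}$. Set

$$g=|U|^2,\qquad\mu_x(r)=\int_{B(x,r)}g,\qquad Mg(x)=\sup_{0<r\le1}r^{-3}\mu_x(r).$$

Under either hypothesis, $\sup_x\mu_x(1)<\infty$. Moreover

$$\int_{B_1}|y|^{-2}g(x-y)\,dy=\mu_x(1)+2\int_0^1r^{-3}\mu_x(r)\,dr.$$

Hence $U=\psi*U+\Gamma*\Delta^2U$ and (9) give, for each $\delta\in(0,1]$,

$$|U(x)|\le C_\delta+C\int_0^\delta r^{-3}\mu_x(r)\,dr\quad\text{a.e.},\tag{10}$$

with $C$ independent of $\delta$.

*Step 1: $g\in L^\sigma_{uloc}$ for some $\sigma>1$.* If $U\in\overline M^{p,3}$, take $\sigma=p/2$. If $U\in\dot M^{2,q}$, choose $0<\gamma<\frac12$ with $6(1-\gamma)<q$, which is possible because $q>3$. Then

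$$r^{-3}\mu_x(r)\le C\,(Mg(x))^\gamma\, r^{-6(1-\gamma)/q},$$

and (10) gives $g\le C+C(Mg)^{2\gamma}$. By the weak $(1,1)$ inequality, $(Mg)^t\in L^1_{uloc}$ for every $0<t<1$. So any $\sigma\in(1,\frac1{2\gamma})$ works.

*Step 2: $U$ is bounded.* Let $\varepsilon_\delta^2=\sup_{x,\,r\le\delta}r^{-1}\mu_x(r)$. If $U\in\dot M^{2,q}$, then $\varepsilon_\delta\le C\delta^{1-3/q}\to0$ as $\delta\to0$. If $U\in\overline M^{p,3}$, then $\varepsilon_\delta\to0$ as well. Indeed this holds for test functions, and $\varepsilon_\delta$ is a seminorm in $U$ bounded by $C\|U\|_{\dot M^{p,3}}$.

The integral in (10) is at most

$$\int_0^\infty\min\big(Mg(x),\,\varepsilon_\delta^2r^{-2}\big)\,dr=2\varepsilon_\delta\sqrt{Mg(x)}.$$

Therefore

$$g\le C_\delta'+C\varepsilon_\delta^2\,Mg.$$

The operator $M$ is bounded on $L^\sigma_{uloc}$, and $M1$ is constant. For small $\delta$, Lemma 1.1 applies with $T=C\varepsilon_\delta^2M$ and the constant function $w=C_\delta'$. It shows that $g$ is bounded.

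*Step 3: $U$ is smooth.* If $U\in H^n_{loc}\cap L^\infty$ with $n\ge0$, then $U\otimes U\in H^n_{loc}$, and (9) gives $U\in H^{n+1}_{loc}$. We conclude by induction. ∎

### Proof of Lemma 5.2

The semigroup property gives $\|\nabla^ne^{t\Delta}U\|_\infty\le C_nt^{-(n+s)/2}$. Define

$$V(x)=\int_0^\infty\big[(\operatorname{curl}e^{t\Delta}U)(x)-(\operatorname{curl}e^{t\Delta}U)(0)\big]\,dt.$$

The integrand is at most $C\min(t^{-(1+s)/2},\,|x|\,t^{-1-s/2})$. Splitting at $t=|x|^2$ gives $|V(x)|\le C|x|^{1-s}$, and the integral converges locally uniformly.

The integral over $[\epsilon,1/\epsilon]$ is divergence free. Its curl is $e^{\epsilon\Delta}U-e^{\Delta/\epsilon}U$, which tends to $U$ in $\mathcal D'$. Hence $\operatorname{div}V=0$ and $\operatorname{curl}V=U$. Finally, $V$ is smooth because $-\Delta V=\operatorname{curl}U$. ∎
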